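# Optimal Stopping for One-Dimensional Diffusions: a short proof of Crocce's theorem and algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a one-dimensional diffusion with generator $L$, and let the reward $g$ be the Green potential of $(\alpha-L)g$. In his doctoral thesis, Crocce proved that the discounted value function is the potential of the same function restricted to the stopping region. He also found integral equations for the continuation intervals, and an algorithm that obtains these intervals by enlarging and merging the components of $\{(\alpha-L)g<0\}$. We give a short proof of the whole statement, algorithm included. The main observation is that the enlargement of an interval is the continuation region of an auxiliary stopping problem. A tangent-line argument and a monotonicity property then replace the iterative construction and the six merging lemmas of the known proof. Neither Dynkin's characterization nor the Riesz representation is used.

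## Introduction

### Historical comments

Dynkin (1963) identified the value of a Markovian stopping problem with the least excessive majorant of the reward. For one-dimensional diffusions this description has been made explicit in two ways. Dynkin and Yushkevich (1969) and Dayanik and Karatzas (2003) turn excessive functions into concave ones. Salminen (1985) represents them as integrals and looks for the representing measure. Lamberton and Zervos (2013) connect both descriptions with variational inequalities and smooth fit.

The thesis of Crocce (2012), cited below as [C], follows the second line. Its complete characterization of the solution, Theorem 3.8, gives the representing measure and an algorithm for the continuation region. The theorem reappears as the main result of Crocce and Mordecki (2019). Different algorithms have been proposed by Kosmala and Moriarty (2023) and by Egami and Koike (2026).

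### The problem

Given a Markov process $X$, a reward $g$ and a discount rate $\alpha>0$, one looks for the value function
$$V(x)=\sup_\tau \mathbb E_x\big(e^{-\alpha\tau}g(X_\tau)\big),$$
where $\tau$ runs over all stopping times and the payoff is zero on $\{\tau=\infty\}$. Put $\tau_S=\inf\{t\ge0:X_t\in S\}$. As in [C], a set $S$ is a *stopping region*, and its complement a *continuation region*, if $\tau_S$ attains the supremum for every $x$.

### The approach

In [C], and again in Crocce and Mordecki (2019), the algorithm rests on seven lemmas. The first constructs an enlargement by moving its two endpoints alternately and passing to the limit. The other six treat the ways in which enlargements can meet each other or the boundary. We argue as follows.

- Every problem whose reward is a potential has a continuation region of the required form. After a change of variables, the two integral equations just give the intercept and the slope of a tangent line (Lemma 1.3).
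- Delete the negative part of $(\alpha-L)g$ outside an interval $J$. The enlargements of $J$ are continuation regions of the resulting problem (Lemma 2.3).
- Keeping more of the negative part makes continuation more attractive. This settles the base step and all the merging steps at once (Lemma 2.4).

### Contributions

The contribution is the proof of the algorithm through the last two points, which we have not found in the literature. The change of variables in the first point is that of Dayanik and Karatzas, and tangency is the familiar geometric form of smooth fit. Writing the Green function as a minimum also appears in Lamberton and Zervos (2013). We use none of their theorems. The only probabilistic inputs are the strong Markov property and the classical formula for the Green function.

Section 1 contains the preliminary results and Section 2 proves the theorem. Section 3 records that the principal verification theorems of [C] follow from the same preliminaries.

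## 1. Preliminary results

### 1.1 One-dimensional diffusions

Let $X$ be a non-terminating diffusion on an interval $I$ with endpoints $\ell<r$. We assume that it is regular, meaning that every point of $I$ is reached from every other with positive probability, and that its speed measure $m$ has no atoms. "Almost everywhere" refers to $m$, and "open" is relative to $I$.

We use one classical fact (Borodin and Salminen, 2002, II.10–11). There are positive continuous functions $\psi$ and $\varphi$ on $I$, respectively strictly increasing and strictly decreasing, and a constant $w>0$, such that for Borel $h\ge0$
$$Rh(x):=\mathbb E_x\int_0^\infty e^{-\alpha t}h(X_t)\,dt=\int_I G(x,y)h(y)\,m(dy),\qquad G(x,y)=\frac{\psi(x\wedge y)\,\varphi(x\vee y)}{w}.\tag{1}$$
Call a Borel function $h$ *admissible* if $R|h|$ is finite on $I$. Formula (1) extends to such functions.

The function $F=\psi/\varphi$ is continuous and strictly increasing, and
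$$G(x,y)=w^{-1}\varphi(x)\varphi(y)\,\big(F(x)\wedge F(y)\big).\tag{2}$$
For a connected set $B\subset I$ and a point $x\notin B$, formula (1) gives
$$R(h1_B)(x)=\begin{cases}w^{-1}\psi(x)\int_B\varphi h\,dm,& x\text{ to the left of }B,\\[2pt] w^{-1}\varphi(x)\int_B\psi h\,dm,& x\text{ to the right of }B.\end{cases}\tag{3}$$

### 1.2 Dynkin's formula

For admissible $h$ and any stopping time $\tau$, the strong Markov property gives
$$\mathbb E_x\big(e^{-\alpha\tau}Rh(X_\tau)\big)=Rh(x)-\mathbb E_x\int_0^\tau e^{-\alpha t}h(X_t)\,dt.\tag{4}$$
Its first consequence is the usual verification argument.

**Lemma 1.1.** *Let $k\ge0$ be admissible and vanish outside a Borel set $S$. Suppose that $Rk\ge g$, with equality on $S\cup\partial S$. Then $V=Rk$ and $\tau_S$ is optimal.*

*Proof.* By (4),
$$\mathbb E_x\big(e^{-\alpha\tau}g(X_\tau)\big)\le \mathbb E_x\big(e^{-\alpha\tau}Rk(X_\tau)\big)\le Rk(x).$$
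For $\tau=\tau_S$ both inequalities are equalities, because $X_\tau\in S\cup\partial S$ when $\tau<\infty$, and $k(X_t)=0$ for $t<\tau$. ∎

The second consequence is a comparison. Let $V_h$ be the value function for the reward $Rh$, and put
$$U_h=V_h-Rh\ge0,\qquad C_h=\{U_h>0\}.$$
By (4),
$$U_h(x)=\sup_\tau\ \mathbb E_x\int_0^\tau e^{-\alpha t}\big(-h(X_t)\big)\,dt,\tag{5}$$
and therefore
$$h_1\le h_2\quad\Longrightarrow\quad C_{h_2}\subset C_{h_1}.\tag{6}$$

### 1.3 Stopping and continuation regions

**Definition 1.2.** An open set $C\subset I$ *solves* an admissible function $h$ if

- $h\ge0$ a.e. outside $C$, and
- $R(h1_C)\le0$ on $I$, with equality outside $C$.

In that case Lemma 1.1 applies to the reward $Rh$, with $S=I\setminus C$ and $k=h^+1_S$. It shows that
$$\tau_S\text{ is optimal},\qquad V_h=R(h1_S),\qquad U_h=-R(h1_C).\tag{7}$$

**Lemma 1.3.** *For every admissible $h$, the set $C_h$ is open and solves $h$. Each component $B$ of $C_h$ satisfies $R(h1_B)=-U_h1_B$, and in particular meets $\{h<0\}$.*

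*Proof.* Let $\mu$ be the image of $w^{-1}\varphi h\,dm$ under $F$. It is an atomless signed Radon measure on $(0,\infty)$, and $\int(1\wedge s)\,|\mu|(ds)<\infty$ by (2). For Borel $A\subset(0,\infty)$ and all $t>0$, define
$$H_A(t)=\int_A(t\wedge s)\,\mu(ds)=\int_0^t\mu\big(A\cap(u,\infty)\big)\,du,\qquad H=H_{(0,\infty)}.$$
By (2),
$$R\big(h1_{F^{-1}(A)}\big)=\varphi\cdot(H_A\circ F).\tag{8}$$
Since $\mu$ has no atoms, $H_A$ is continuously differentiable. The tangent to $H$ at a point $c$ has slope $\mu((c,\infty))$ and intercept $\int_{(0,c]}s\,\mu(ds)$.

The concave function $M(t)=\int(t\wedge s)\,|\mu|(ds)$ dominates $|H|$. Hence $H$ has a least concave majorant $W$ on $(0,\infty)$, and $|W|\le M$. Dominated convergence, applied to $M$, gives $W(0+)=0$ and $W(t)/t\to0$ as $t\to\infty$.

Let $(c,d)$, with $0\le c<d\le\infty$, be a component of the open set $D=\{W>H\}$. On it $W$ coincides with a line $p+qt$, since otherwise a short chord would give a smaller concave majorant. By concavity this line lies above $H$ everywhere. If $c>0$, it touches $H$ at $c$ and so is the tangent there. If $c=0$, then $p=0$. Likewise it is the tangent at $d$ if $d<\infty$, and $q=0$ if $d=\infty$. In every case
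$$p=\int_{(0,c]}s\,\mu(ds),\qquad q=\mu\big((d,\infty)\big).$$

These two equalities say that $W=H-H_{(c,d)}$ on $(c,d)$. By continuity, $H_{(c,d)}$ vanishes at $c$ if $c>0$, and at $d$ if $d<\infty$. It is proportional to $t$ for $t\le c$ and constant for $t\ge d$. Thus
$$H_{(c,d)}=(H-W)\,1_{(c,d)}.\tag{9}$$
Summing over the components gives $H_D=H-W$, that is, $H_{D^c}=W$. As $W$ is concave, its derivative $\mu(D^c\cap(t,\infty))$ is non-increasing. So the restriction of $\mu$ to $D^c$ is non-negative.

Now put $C=F^{-1}(D)$. Then $h\ge0$ a.e. outside $C$, and by (8) the function $R(h1_C)$ is negative on $C$ and zero elsewhere. Hence $C$ solves $h$, and $C=C_h$ by (7). Its components are the non-empty sets $F^{-1}((c,d))$, so the last assertion follows from (8) and (9). ∎

**Corollary 1.4.** *An open set $C$ solves $h$ if and only if $C\supset C_h$ and $h=0$ a.e. on $C\setminus C_h$.*

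*Proof.* Sufficiency is immediate from Lemma 1.3. Conversely, let $C$ solve $h$. Applying (7) to both $C$ and $C_h$ gives $C\supset C_h$ and $R(h1_{C\setminus C_h})=0$. Since $h\ge0$ a.e. outside $C_h$ and $G>0$, the claim follows. ∎

## 2. The general case with a regular reward

The hypotheses on $g$ are those of [C]. The function $f=(\alpha-L)g$, where $L=\frac{d}{dm}\frac{d}{ds}$ and $s$ is the scale function, is defined at every point. It is admissible, and the inversion formula $g=Rf$ holds. Finally, $N=\{f<0\}$ has finitely many components. Put $\sigma(dy)=f(y)\,m(dy)$.

The components of $N$ are open: $f(x)$ is the derivative of $\sigma$ with respect to $m$ at $x$, so it cannot be negative if $f\ge0$ on one side of $x$. In this section an *interval* is a set $(a,b)$ with $\ell\le a<b\le r$. It is understood to contain $\ell$ when $a=\ell\in I$, and $r$ when $b=r\in I$.

**Theorem 2.1** ([C], Theorem 3.8). *Under these hypotheses there is a finite union $C$ of disjoint intervals $B_i=(\ell_i,r_i)$ with the following properties.*

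**(a)** *The set $S=I\setminus C$ is a stopping region, and*
$$V(x)=\int_S G(x,y)\,\sigma(dy).$$

**(b)** *If $\ell_i\ne\ell$ then $\int_{B_i}\varphi\,d\sigma=0$. If $r_i\ne r$ then $\int_{B_i}\psi\,d\sigma=0$.*

**(c)** *$N\subset C$.*

**(d)** *$\int_{B_i}G(x,y)\,\sigma(dy)\le0$ for $x\in B_i$.*

*Moreover, every step of Algorithm 2.5 below can be carried out. Whatever choices are made, it terminates and returns such a set $C$.*

Item (d) was added to the statement by Crocce and Mordecki (2019). Before giving the algorithm and the proof, we examine the operation on which the algorithm is built.

For an interval $J$, let
$$f_J=f^+-f^-1_J,\qquad \sigma_J(dy)=f_J(y)\,m(dy).$$
Then $f_J$ is admissible, $f_J\ge f$, and $f_J$ decreases as $J$ grows. Also $\{f_J<0\}\subset J$ and $\{f_J>0\}=\{f>0\}$.

**Condition 2.2** ([C], Condition 3.11). An interval $\bar J\supset J$ is an *enlargement* of $J$ if:

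- (i) $\int_J\varphi\,d\sigma\le0$ and $\int_J\psi\,d\sigma\le0$;
- (ii) $\int_{\bar J}\varphi\,d\sigma_J=0$, unless $\inf\bar J=\ell$;
- (iii) $\int_{\bar J}\psi\,d\sigma_J=0$, unless $\sup\bar J=r$;
- (iv) $\int_{\bar J}G(x,y)\,\sigma_J(dy)\le0$ for all $x\in\bar J$.

The integrals in (i) exist in $[-\infty,\infty]$, because $f$ is admissible and does not change sign near either end of $I$.

**Lemma 2.3.** *An interval $\bar J\supset J$ is an enlargement of $J$ if and only if it solves $f_J$.*

*Proof.* We always have $f_J\ge0$ outside $\bar J$. By (3), conditions (ii) and (iii) say that $R(f_J1_{\bar J})$ vanishes outside $\bar J$. Condition (iv) says that it is non-positive inside. So (ii)–(iv) hold exactly when $\bar J$ solves $f_J$.

It remains to see that they imply (i). Since $f1_J\le f_J1_{\bar J}$, they give $R(f^+1_J)(x)\le R(f^-1_J)(x)$ for all $x$. By (2), $wG(x,y)/\psi(x)$ increases to $\varphi(y)$ as $x\downarrow\ell$, and $wG(x,y)/\varphi(x)$ increases to $\psi(y)$ as $x\uparrow r$. Monotone convergence yields (i). ∎

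**Lemma 2.4.** *Let $J$ be an interval, and let $J_1,\dots,J_k\subset J$ have enlargements $\bar J_1,\dots,\bar J_k$, where $k=0$ is allowed. If these enlargements cover almost all of $J\cap\{f>0\}$, then $J$ has an enlargement.*

*Proof.* Put $h=f_J$ and $\bar J=J\cup C_h$. By Lemma 1.3, each component of $C_h$ meets $\{h<0\}\subset J$. So $\bar J$ is an interval, once we add any endpoint of $I$ that the convention requires. By Lemma 2.3 and Corollary 1.4, it suffices to show that $h=0$ a.e. on $J\setminus C_h$. We already know that $h\ge0$ a.e. there.

Almost every point of $J\cap\{h>0\}$ belongs to some $\bar J_i$, and $f_{J_i}>0$ at that point. Since $\bar J_i$ solves $f_{J_i}$, Corollary 1.4 places almost every such point in $C_{f_{J_i}}$. Finally, $C_{f_{J_i}}\subset C_h$ by (6), because $h\le f_{J_i}$. ∎

**Algorithm 2.5** ([C], Algorithm 3.1).

*Base step.* List the components of $N$ as intervals, and choose an enlargement of each.

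*Iterative step.* Let the current list be $J_i=(a_i,b_i)$, $i=1,\dots,n$, ordered from left to right, with enlargements $\bar J_i$. Use the first rule that applies.

1. If some $\bar J_j$ equals $I$, return $C=I$.
2. If the $\bar J_i$ are pairwise disjoint, or the list is empty, return $C=\bigcup_i\bar J_i$.
3. If $\inf\bar J_j=\ell$ for some $j>1$, replace $J_1,\dots,J_j$ by $J=(\ell,b_j)$.
4. If $\sup\bar J_j=r$ for some $j<n$, replace $J_j,\dots,J_n$ by $J=(a_j,r)$.
5. If $\bar J_j$ meets $\bar J_{j+1}$ for some $j$, replace $J_j,J_{j+1}$ by $J=(a_j,b_{j+1})$.

After rule 3, 4 or 5, choose an enlargement of $J$ and repeat the iterative step.

*Proof of Theorem 2.1.* Lemma 2.4 supplies every enlargement that the algorithm asks for. In the base step it applies with $k=0$. In rules 3 and 4 we have $J_j\subset J\subset\bar J_j$. In rule 5 we have $J_j\cup J_{j+1}\subset J\subset\bar J_j\cup\bar J_{j+1}$.

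Some rule always applies, because if consecutive enlargements are disjoint, then they are ordered like the $J_i$ and are pairwise disjoint. Each replacement shortens the list, so the algorithm terminates. At every stage the $J_i$ are disjoint and cover $N$, which gives (c).

Suppose it ends by rule 1. Then $Rf\le Rf_{J_j}\le0$. So $C=I$ solves $f$, (d) holds, and (b) is vacuous.

Suppose it ends by rule 2. Then $B_i=\bar J_i$ meets no $J_j$ with $j\ne i$, so $f_{J_i}=f$ on $B_i$. Hence (ii)–(iv) are exactly (b) and (d). Moreover
$$R(f1_C)=\sum_i R(f_{J_i}1_{\bar J_i})$$
is non-positive and vanishes outside $C$, by Lemma 2.3. Together with (c), this shows that $C$ solves $f$.

In both cases (a) follows from (7). ∎

**Remark 2.6.** By Corollary 1.4, every output contains $C_f=\{V>g\}$, and $f=0$ a.e. on the excess. If one always takes the enlargement constructed in Lemma 2.4, the output is exactly $\{V>g\}$, apart from endpoints of $I$. This follows by induction: $N\subset C_f$ (in (5), stop on leaving $N$), each $C_{f_J}$ lies in $C_f$ by (6), and each new $J$ is covered by earlier enlargements.

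**Remark 2.7.** The finiteness assumption on $N$ matters only for the algorithm. For any admissible $f$, Lemma 1.3, (3) and (7) give (a), (b) and (d) for the at most countably many components of $\{V>g\}$, and (c) up to a null set.

**Example 2.8** (Taylor, 1968). Take standard Brownian motion, $\alpha=\frac12$ and $g(x)=x$. Then $f(x)=x/2$, $\psi(x)=e^x$ and $\varphi(x)=e^{-x}$. With $h=f$ in Lemma 1.3 we get $H(t)=\frac12\sqrt t\,\log t$. Its least concave majorant follows the tangent through the origin up to $t=e^2$, and equals $H$ afterwards. As $F(x)=e^{2x}$, the set $N=(-\infty,0)$ is enlarged to $C=(-\infty,1)$. Equation (b) reads $\int_{-\infty}^1ye^y\,dy=0$.

## 3. The verification theorems

Formula (4) and Lemma 1.1 hold for any standard Markov process, with $R$ defined by the expectation in (1). They give the principal verification theorems of [C] in one statement. The argument is essentially the one in Chapter 4 of [C] and in Christensen, Crocce, Mordecki and Salminen (2019).

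**Proposition 3.1.** *Let $X$ be a standard Markov process, and let $S$ be a Borel set such that $X$, started in $S$, stays in $S$ before time $\tau_{\partial S}$. Let $f$ be admissible and non-negative on $S$, and let $g=Rf$ on $S\cup\partial S$. Put $v=R(f1_S)$. If $v=g$ on $\partial S$ and $v\ge g$ outside $S$, then $V=v$ and $\tau_S$ is optimal.*

*Proof.* The function $R(f1_{S^c})=Rf-v$ vanishes on $\partial S$. For $x\in S$, apply (4) to $h=f1_{S^c}$ and $\tau=\tau_{\partial S}$. Both expectations are zero, so $v(x)=Rf(x)=g(x)$. Now use Lemma 1.1. ∎

When the paths are continuous, every Borel set $S$ satisfies the hypothesis. This gives Theorems 3.5 and 4.1 of [C]. When $X$ is real-valued and has no negative jumps, $S=\{x>x^*\}$ satisfies it. This gives Theorem 5.3 of [C]. It also gives Theorem 2.3 there, since for a diffusion (3) shows that $v=g(x^*)\psi/\psi(x^*)$ to the left of $x^*$.

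## References

- Borodin, A. N. and Salminen, P. (2002). *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. Birkhäuser.
- Christensen, S., Crocce, F., Mordecki, E. and Salminen, P. (2019). On optimal stopping of multidimensional diffusions. *Stochastic Process. Appl.* 129. arXiv:1611.00959.
- [C] Crocce, F. (2012). *Optimal Stopping for Strong Markov Processes: Explicit solutions and verification theorems for diffusions, multidimensional diffusions, and jump-processes.* Doctoral thesis, Universidad de la República. arXiv:1405.7539.
- Crocce, F. and Mordecki, E. (2019). An algorithm to solve optimal stopping problems for one-dimensional diffusions. arXiv:1909.10257.
- Dayanik, S. and Karatzas, I. (2003). On the optimal stopping problem for one-dimensional diffusions. *Stochastic Process. Appl.* 107, 173–212.
- Dynkin, E. B. (1963). The optimum choice of the instant for stopping a Markov process. *Soviet Math. Dokl.* 4, 627–629.
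- Dynkin, E. B. and Yushkevich, A. A. (1969). *Markov Processes: Theorems and Problems.* Plenum Press.
- Egami, M. and Koike, T. (2026). A dual characterization and algorithm of general optimal stopping. arXiv:2610.09669.
- Kosmala, T. and Moriarty, J. (2023). Optimal stopping with nonlinear expectation: geometric and algorithmic solutions. arXiv:2306.17623.
- Lamberton, D. and Zervos, M. (2013). On the optimal stopping of a one-dimensional diffusion. *Electron. J. Probab.* 18, no. 34, 1–49.
- Salminen, P. (1985). Optimal stopping of one-dimensional diffusions. *Math. Nachr.* 124, 85–101.
- Taylor, H. M. (1968). Optimal stopping in a Markov process. *Ann. Math. Statist.* 39, 1333–1344.
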